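\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\dimo}{\smallskip\noindent{\bf Proof:\ }}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Symmetry and uniqueness for a cosmic strings equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Abstract}

We prove that every solution with finite mass of the cosmic strings equation $-\Delta u=e^{au}+|x|^{2N}e^u$ in the plane is radially symmetric, for all $0<N\le1$ and all $a>0$. This classifies the solutions completely. In particular, a string of multiplicity one is rotationally invariant and, apart from the scale invariant case, it is determined by its energy. The bound $N\leq1$ is optimal for every $a$. For $N>1$ we show that a solution is radial exactly when finitely many explicit moments vanish. The weight $|x|^{2N}$ is increasing, so moving planes and rearrangements are not available. Instead we test the equation against the arrival time of a Hele--Shaw flow, and we obtain the decisive sharp inequality from H\"ormander's $L^2$ estimate in $\CC^2$.

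\section{Introduction}

Selfgravitating strings in the massive W-boson model of Ambj{\o}rn and Olesen \cite{ao}, when they are all placed at the origin, correspond to solutions of the problem:
\begin{equation}\label{prob}
\begin{cases}
-\Delta u=e^{au}+|x|^{2N}e^{u}\quad\mbox{in }\RR^{2},\\[2pt]
\displaystyle\beta:=\frac1{2\pi}\int_{\RR^{2}}\left(e^{au}+|x|^{2N}e^{u}\right)<\infty .
\end{cases}
\end{equation}
Here $a>0$ measures the gravitational coupling, $N$ is the multiplicity, and the mass $\beta$ determines the energy, see \cite{y,chae,pot}. We allow $N$ to be real. By \cite{cgs}, every solution satisfies
\begin{equation}\label{asy}
u(x)=-\beta\log(1+|x|)+O(1),\qquad \beta>\max\left\{\frac2a,\,2(N+1)\right\}.
\end{equation}

The radial solutions are completely understood. Set
\[
I(a,N)=\begin{cases}
\left(\max\left\{4(N+1),\frac4a-4(N+1)\right\},\ \frac4a\right)&\mbox{if } a<\frac1{N+1},\\[4pt]
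\left(\max\left\{\frac4a,4(N+1)-\frac4a\right\},\ 4(N+1)\right)&\mbox{if } a>\frac1{N+1}.
\end{cases}
\]

\begin{thm}[Poliakovsky--Tarantello \cite{pot,pt2}]\label{PT}
Let $N>-1$ and $0<a\ne\frac1{N+1}$. A radial solution of \eqref{prob} with mass $\beta$ exists if and only if $\beta\in I(a,N)$, and there is only one.
\end{thm}

So the basic question about \eqref{prob} is whether there are other solutions. For $-1<N\le0$ the weight is nonincreasing, and moving planes show that every solution is radial about some point, see \cite{f}. For $N>0$ that method breaks down, and non-radial solutions do exist for some parameters \cite{pot,t}. Tarantello \cite{t} studied which limiting masses can be reached by non-radial blow-up. For $0<N<1$ and $a<1$ she found only the end points of $I(a,N)$, and suggested that the blowing-up solutions should then be radial.

The symmetry results known to us for $N>0$ are either perturbative or restricted by a bound on the mass. Bartolucci and Tarantello \cite{bt} derived one from a refined study of the blow-up profiles. Recently Cheng, Li and Zhang \cite{clz} treated the closely related Liouville systems with invertible coupling, for sufficiently small exponents and masses near a compact set. The sphere covering inequality of Gui and Moradifam \cite{gm} gives symmetry for a single exponential, with weights such as $(1+|x|^2)^l$, up to the mass $\beta=8$. Gui, Jevnikar and Moradifam \cite{gjm} applied it to the cosmic strings equation on bounded domains, again below a mass threshold. Observe that $\beta>2/a$, so the mass is large precisely when gravity is weak.

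Our main result has no restriction on $a$ or on $\beta$.

\begin{thm}\label{main}
Let $0<N\le1$ and $a>0$. Then every solution of \eqref{prob} is radially symmetric about the origin and strictly decreasing in $|x|$.
\end{thm}

\begin{coro}\label{class}
Let $0<N\le 1$.
\begin{enumerate}[i)]
\item If $a\neq\frac1{N+1}$, then \eqref{prob} has exactly one solution for each $\beta\in I(a,N)$, and no solution for any other $\beta$.
\item If $a=\frac1{N+1}$, then $\beta=4(N+1)$, and the solutions form a single orbit of the scaling $u(x)\mapsto u(\lambda x)+2(N+1)\log\lambda$, $\lambda>0$.
\end{enumerate}
\end{coro}

The range includes the string of multiplicity $N=1$. It cannot be enlarged, because of the following:

\begin{thm}\label{nonrad}
Let $N>1$ and $0<a\ne\frac1{N+1}$. Let $m$ be an integer such that
\begin{equation}\label{condm}
2\le m<N+1\qquad\mbox{and}\qquad a(N+1-m)<2 .
\end{equation}
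Then \eqref{prob} has non-radial solutions which are invariant under the rotation of angle $2\pi/m$.
\end{thm}

Denote by $\lceil N\rceil$ the least integer $\geq N$. Taking $m=\lceil N\rceil$, we get:

\begin{coro}\label{sharp}
Let $N>0$, $0<a<2$ and $a\neq\frac1{N+1}$. All solutions of \eqref{prob} are radial if and only if $N\le1$. For $a\geq2$, non-radial solutions exist whenever $1<N<1+\frac2a$.
\end{coro}

In fact, the symmetry does not depend on the form of the term $e^{au}$. Consider $u\in C^2(\RR^2)$ satisfying
\begin{equation}\label{gen}
-\Delta u=g(u)+|x|^{2N}e^u\quad\mbox{in }\RR^2,\qquad u(x)\le-b\log(1+|x|)+C,
\end{equation}
where, for some $a>0$,
\begin{equation}\label{hyp}
g\in C(\RR),\quad g>0,\quad g(s)\le Ce^{as}\ \mbox{ for } s\le0,\quad b>\max\left\{\frac2a,2(N+1)\right\}.
\end{equation}
By \eqref{asy}, this covers \eqref{prob}. In complex notation, define the moments
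\begin{equation}\label{mom}
M_j(u)=\int_{\CC}z^{-j}\,|z|^{2N}e^{u},\qquad j=1,\dots,\lceil N\rceil .
\end{equation}

\begin{thm}\label{general}
Let $N>0$ and assume \eqref{gen}, \eqref{hyp}.
\begin{enumerate}[i)]
\item If $N\le1$, then $u$ is radially symmetric about the origin.
\item If $N>1$, then $u$ is radially symmetric about the origin if and only if $M_j(u)=0$ for $j=2,\dots,\lceil N\rceil$.
\end{enumerate}
\end{thm}

\begin{rem}
No monotonicity of $g$ is assumed. However $g\equiv0$ must be excluded, since $-\Delta u=|x|^2e^u$ has non-radial solutions \cite{pt}. In part ii) the last moment cannot be dropped: the solutions of Theorem~\ref{nonrad} with $m=\lceil N\rceil$ satisfy $M_j=0$ for all $j<\lceil N\rceil$. We do not classify the non-radial solutions for $N>1$.
\end{rem}

Let us describe the proof. Write $f=-\Delta u$ and $G(s)=\int_{-\infty}^sg$. For a radial solution, the function $\tau=-r\,\partial_ru$ satisfies
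\begin{equation}\label{three}
\int\tau f=\pi\beta^2,\qquad \int\tau g(u)=2\int G(u),\qquad \int\tau|x|^{2N}e^u=2(N+1)\int|x|^{2N}e^u,
\end{equation}
and these three relations together give Pohozaev's identity. For an arbitrary solution we take as $\tau(x)$ the time at which the Hele--Shaw flow of the potential $-u$ reaches $x$. The first relation in \eqref{three} remains true. The second becomes an inequality ``$\geq$'', with equality only for radial $u$. The third becomes an inequality ``$\geq$'' as soon as $z^{\lceil N\rceil}$ is an orthogonal polynomial for the weight $|z|^{2(N-\lceil N\rceil)}e^u$. For $N\le1$ this is a single condition, and it is exactly the conservation law associated with translations. Pohozaev's identity then forces equality everywhere.

Several ingredients have a history. The idea of playing Pohozaev's identity against an isoperimetric inequality goes back to Lions \cite{lions}, and it was used for Liouville equations in \cite{cl,ck}. The translation identity also serves in \cite{clz}, to locate the center of a limiting profile. The link between the Hele--Shaw flow and plurisubharmonic functions of one more variable is due to Ross and Witt Nystr\"om \cite{rw}. Our use of the $\bar\partial$-equation is modeled on the sharp $L^2$ extension theorems of B\l ocki \cite{b2}, Guan--Zhou \cite{gz} and Berndtsson--Lempert \cite{bl}. To our knowledge, the use of the arrival time as a test function and the inequality of Proposition~\ref{key} are new.

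Section 3 collects the known tools. Section 4 contains the core of the paper, namely the analogues of \eqref{three}. Sections 5 and 6 deal with $0<N\le1$ and $N>1$ respectively. An elementary spectral estimate is left to the Appendix.

\section{Useful facts}

We identify $\RR^2$ with $\CC$. Unless otherwise indicated, integrals are taken over the plane with respect to Lebesgue measure.

\begin{lemma}\label{ident}
Let $N>0$ and assume \eqref{gen}, \eqref{hyp}. Set $f=-\Delta u$, $\beta=\frac1{2\pi}\int f$ and $G(s)=\int_{-\infty}^sg$. Then $u=-\beta\log(1+|x|)+O(1)$, and
\begin{equation}\label{poho}
\pi\beta^2=2\int G(u)+2(N+1)\int|x|^{2N}e^u,
\end{equation}
\begin{equation}\label{transl}
M_1(u)=0 .
\end{equation}
\end{lemma}

\dimo
Both $f$ and $G(u)$ are $O(|x|^{-2-\delta})$ at infinity, for some $\delta>0$. The difference between $u$ and the logarithmic potential of $f$ is harmonic and at most $C\log(2+|x|)$, so it is constant. This gives the behavior of $u$, together with $\nabla u=-\beta x/|x|^2+o(1/|x|)$. Next, we have
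\[
-\Delta u\,\nabla u=\operatorname{div}\left(\tfrac12|\nabla u|^2\,\mathrm{Id}-\nabla u\otimes\nabla u\right)
=\nabla\left(G(u)+|x|^{2N}e^u\right)-2N|x|^{2N-2}x\,e^u .
\]
Integrate over $B_R$ and let $R\to\infty$. The boundary terms vanish in the limit, so $\int|x|^{2N-2}x\,e^u=0$, which is \eqref{transl}. If we first take the scalar product with $x$, the divergence term contributes
$R\int_{\partial B_R}\left(\frac12|\nabla u|^2-(\partial_ru)^2\right)\to-\pi\beta^2$, and we obtain \eqref{poho}.
\qed

\medskip
We use two known theorems. The first concerns the obstacle problem of logarithmic potential theory, see \cite{be,hm}.

\begin{thm}\label{obst}
Let $Q\in C^2(\CC)$ satisfy $Q\geq\beta\log(1+|z|)-C$, and let $0<s<\beta$. Define
\[
V_s=\sup\left\{v:\ v\mbox{ subharmonic in }\CC,\ v\le Q,\ v\le s\log(1+|z|)+O(1)\right\}.
\]
Then $V_s$ is subharmonic, $V_s\in C^{1,1}_{\rm loc}(\CC)$ and $V_s=s\log(1+|z|)+O(1)$. The set $K_s=\{V_s=Q\}$ is compact and $\Delta V_s=\mathbf 1_{K_s}\Delta Q$. In particular, $\int_{K_s}\Delta Q=2\pi s$.
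\end{thm}

The second is H\"ormander's estimate \cite{h}, in the form valid for non-smooth weights given in \cite{b1}, see also \cite{b3}.

\begin{thm}\label{horm}
Let $\Phi\not\equiv-\infty$ be plurisubharmonic in $\CC^n$, and let $\eta$ be a $\bar\partial$-closed $(0,1)$-form with $L^2_{\rm loc}$ coefficients. Suppose that $i\bar\eta\wedge\eta\le H\,i\partial\bar\partial\Phi$, with $H\geq0$ continuous and $\int_{\CC^n}He^{-\Phi}<\infty$. Then there exists $v\in L^2_{\rm loc}$ such that
\[
\bar\partial v=\eta\qquad\mbox{and}\qquad\int_{\CC^n}|v|^2e^{-\Phi}\le\int_{\CC^n}He^{-\Phi}.
\]
\end{thm}

Finally, for $\alpha\in\RR$, let $U_\alpha$ be the radial solution of the equation in \eqref{prob} with $U_\alpha(0)=\alpha$. By standard ODE theory it is unique and global, and it depends continuously on $\alpha$ in $C^1_{\rm loc}$.

\begin{lemma}\label{radial}
For $\alpha$ in a compact interval, there are $C$ and $b>b_0:=\max\{\frac2a,2(N+1)\}$, independent of $\alpha$, such that $U_\alpha\le-b\log(1+|x|)+C$.
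\end{lemma}

\dimo
The function $-rU_\alpha'(r)=\frac1{2\pi}\int_{B_r}(e^{aU_\alpha}+|x|^{2N}e^{U_\alpha})$ is increasing. If it never exceeded $b_0$, then $U_\alpha\geq-b_0\log r-C$ for $r\geq1$, and the integral would be unbounded, a contradiction. So it exceeds $b_0$ at some radius. The same is true at that radius for nearby values of $\alpha$, and the claim follows by monotonicity and compactness.
\qed

\section{Preliminary results}

Throughout this section $N>0$ is arbitrary and $u$ satisfies \eqref{gen}, \eqref{hyp}. For $0<s<\beta$, let $V_s$ and $K_s$ be given by Theorem~\ref{obst} with $Q=-u$. We also set $V_\beta=-u$ and $K_\beta=\CC$. Thus, for every $s\in(0,\beta]$, the function $V_s$ is subharmonic and of class $C^1$, and
\begin{equation}\label{Vs}
V_s\le-u,\qquad K_s=\{V_s=-u\},\qquad V_s=s\log(1+|z|)+O(1).
\end{equation}
Since $V_s$ increases with $s$, so do the sets $K_s$. They form the weak Hele--Shaw flow of $-u$.

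\begin{defn}
The arrival time of $z\in\CC$ is $\tau(z)=\inf\{s\in(0,\beta]:\ z\in K_s\}$.
\end{defn}

\begin{lemma}\label{tau}
We have $\{\tau\le s\}=K_s$ for $0<s\le\beta$, and
\begin{equation}\label{tauf}
\int\tau f=\pi\beta^2 .
\end{equation}
\end{lemma}

\dimo
A convex combination of $V_s$ and $V_{s'}$ is a competitor for the corresponding combination of $s$ and $s'$. Hence $s\mapsto V_s(z)$ is concave, and so continuous, on $(0,\beta)$. This gives the first claim. Then, by Theorem~\ref{obst},
\[
\int\tau f=\int_0^\beta\left(\int_{\CC\setminus K_s}f\right)ds=\int_0^\beta2\pi(\beta-s)\,ds=\pi\beta^2 .\qquad\qed
\]

\begin{prop}\label{iso}
There holds:
\begin{equation}\label{ineq1}
\int\tau\,g(u)\geq2\int G(u).
\end{equation}
If equality holds, then $u$ is radially symmetric about the origin.
\end{prop}

\dimo
Since $u\in C^2$ and $u\to-\infty$ at infinity, Sard's theorem shows that the regular values of $u$ form an open set of full measure in $(-\infty,\max u)$. Let $t$ be such a value, and set $\Omega_t=\{u>t\}$ and $E_t=\{u<t\}$. The set $\Omega_t$ is bounded, possibly disconnected, and has $C^2$ boundary. As $u$ is superharmonic, $E_t$ has no bounded component, so it is connected.

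Let $\gamma_t$ be the Green function of $E_t$ with pole at infinity, normalized by $\gamma_t=\log|z|+O(1)$. It is $C^1$ up to the boundary, and $\int_{\partial\Omega_t}|\nabla\gamma_t|\,d\ell=2\pi$. By \eqref{Vs}, for $s\in(0,\beta]$ the function
\[
w_s=s\gamma_t-V_s-t
\]
is superharmonic and bounded in $E_t$, and nonnegative on $\partial\Omega_t$. Hence $w_s\geq0$ in $E_t$.

Let $z\in\partial\Omega_t\cap K_s$. Then $w_s(z)=0$, and $\nabla V_s(z)=-\nabla u(z)$ because $V_s$ touches $-u$ at $z$. Denoting by $\nu$ the normal pointing into $E_t$, we find
\begin{equation}\label{normal}
0\le\partial_\nu w_s(z)=s|\nabla\gamma_t(z)|-|\nabla u(z)| .
\end{equation}
Therefore $\tau|\nabla\gamma_t|\geq|\nabla u|$ on $\partial\Omega_t$. By the Cauchy--Schwarz and isoperimetric inequalities,
\begin{equation}\label{chain}
\int_{\partial\Omega_t}\frac{\tau}{|\nabla u|}\,d\ell\ \geq\ \int_{\partial\Omega_t}\frac{d\ell}{|\nabla\gamma_t|}\ \geq\ \frac{\ell(\partial\Omega_t)^2}{2\pi}\ \geq\ 2|\Omega_t| .
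\end{equation}
(The last two steps are the ones used in \cite{bz} for sublevel sets of a Green function.) We multiply by $g(t)$ and integrate in $t$. The coarea formula and the identity $\int g(t)|\Omega_t|\,dt=\int G(u)$ give \eqref{ineq1}.

Now assume that equality holds in \eqref{ineq1}. Since $g>0$, all the inequalities in \eqref{chain} are equalities for almost every $t<\max u$. For such $t$, the set $\Omega_t$ is a disc, and there is $z\in\partial\Omega_t$ with $\tau(z)|\nabla\gamma_t(z)|=|\nabla u(z)|$. Take $s=\tau(z)>0$, so that $z\in K_s$ by Lemma~\ref{tau}. Then equality holds in \eqref{normal}, and Hopf's lemma gives $w_s\equiv0$ in $E_t$. It follows that $\partial\Omega_t\subset K_s$, and that $|\nabla u|=s|\nabla\gamma_t|$ is constant on the circle $\partial\Omega_t$.

Let $J$ be an open interval of regular values. The functions $A(t)=|\Omega_t|$ and $B(t)=\int_{\Omega_t}z$ are $C^1$ on $J$, with
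\[
A'(t)=-\int_{\partial\Omega_t}\frac{d\ell}{|\nabla u|},\qquad B'(t)=-\int_{\partial\Omega_t}\frac{z\,d\ell}{|\nabla u|}.
\]
By what we have just shown, $B'=A'B/A$ almost everywhere, so $c=B/A$ is constant on $J$. Hence $\Omega_t$ is a disc centered at $c$ for almost every $t\in J$, and then for every $t\in J$. This means that $u$ is radial about $c$ in the open annulus $u^{-1}(J)$. By the equation, so is $|z|^{2N}=(-\Delta u-g(u))e^{-u}$, and thus $c=0$. We conclude that $\Omega_t$ is a disc centered at the origin for a dense set of values $t$, so $u$ is radial.
\qed

\medskip
We come to the main estimate. Let $k=\lceil N\rceil$, so that $0\le k-N<1$, and set
\begin{equation}\label{defh}
h=\inf\left\{\int|P(z)|^2\,|z|^{2(N-k)}e^u:\ P\mbox{ a monic polynomial of degree }k\right\}.
\end{equation}
All the integrals in \eqref{defh} are finite.

\begin{prop}\label{key}
There holds:
\begin{equation}\label{ineq2}
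\int\tau\,|z|^{2N}e^u\geq2(N+1)\,h .
\end{equation}
\end{prop}

\dimo
Fix $n\in\mathbb N$ and let $s_j=j\beta/n$, $j=1,\dots,n$. We add a second complex variable $w$ and define
\[
\Gamma(z,w)=\max_{1\le j\le n}\frac{V_{s_j}(z)+\log|w|^2}{s_j},\qquad (z,w)\in\CC^2 .
\]
The function $\Gamma$ is plurisubharmonic. It is locally Lipschitz for $w\neq0$, and it tends to $-\infty$ as $w\to0$, locally uniformly in $z$. By \eqref{Vs}, for each fixed $w\ne0$,
\begin{equation}\label{growth}
\Gamma(z,w)=\log|z|+O(1)\qquad\mbox{as }z\to\infty .
\end{equation}
Its sublevel sets are
\begin{equation}\label{sub}
\{\Gamma<t\}=\left\{|w|^2<e^{u_t(z)}\right\},\qquad\mbox{where } u_t=\min_{1\le j\le n}\left(s_jt-V_{s_j}\right).
\end{equation}
Since $V_{s_j}\le-u=V_{s_n}$, we have $u_0=u$ and $0\le u_t-u\le\beta t$ for $t\geq0$. Moreover, for each $z$,
\begin{equation}\label{deriv}
\lim_{t\to0^+}\frac{u_t(z)-u(z)}{t}=\min\{s_j:\ z\in K_{s_j}\}\le\tau(z)+\frac\beta n .
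\end{equation}

\smallskip
\noindent{\bf CLAIM:} For every $\varepsilon>0$,
\begin{equation}\label{claim}
2(N+1)\,h\le\int|z|^{2N}\,\frac{e^{u_\varepsilon}-e^u}{\varepsilon}.
\end{equation}

Once the Claim is proved, we let $\varepsilon\to0$, using \eqref{deriv} and dominated convergence, and then we let $n\to\infty$. This gives \eqref{ineq2}.

To prove \eqref{claim}, fix $\delta>0$ and take $\rho\in C_c^\infty((0,\varepsilon))$ with $0\le\rho\le(1+\delta)/\varepsilon$ and $\int_\RR\rho=1$. Set
\[
\zeta(t)=\int_{-\infty}^t\rho,\qquad\chi(t)=2(N+1)\int_{-\infty}^t\zeta .
\]
Then $\zeta=\chi=0$ for $t\le0$, $\zeta=1$ for $t\geq\varepsilon$, and $0\le\chi(t)\le2(N+1)t$ for $t\geq0$. The function $\chi$ is convex and nondecreasing, with $\chi''=2(N+1)\rho$. Both $\zeta(\Gamma)$ and $\chi(\Gamma)$ vanish near $\{w=0\}$, so they are locally Lipschitz in $\CC^2$. We choose
\[
\Phi=\chi(\Gamma)+2(k-N)\log|z|,\qquad\eta=\bar\partial\left(z^k\zeta(\Gamma)\right)=z^k\rho(\Gamma)\,\bar\partial\Gamma .
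\]
Since $k\geq N$, the weight $\Phi$ is plurisubharmonic, and
\[
i\partial\bar\partial\Phi\geq2(N+1)\rho(\Gamma)\,i\partial\Gamma\wedge\bar\partial\Gamma ,
\]
as one sees by mollifying $\Gamma$. Hence $i\bar\eta\wedge\eta\le H\,i\partial\bar\partial\Phi$ with $H=\frac{|z|^{2k}\rho(\Gamma)}{2(N+1)}$. By Theorem~\ref{horm} and \eqref{sub}, there is $v$ with $\bar\partial v=\eta$ and
\begin{equation}\label{L2}
\int_{\CC^2}|v|^2e^{-\Phi}\le\frac{1+\delta}{2(N+1)\varepsilon}\int_{\{0<\Gamma<\varepsilon\}}|z|^{2N}
\le\frac{\pi(1+\delta)}{2(N+1)}\int|z|^{2N}\,\frac{e^{u_\varepsilon}-e^u}{\varepsilon}.
\end{equation}
The function $F=z^k\zeta(\Gamma)-v$ is holomorphic in $\CC^2$.

We check that $F(\cdot,0)$ is a competitor in \eqref{defh}. Fix $w\neq0$. By \eqref{growth}, for large $|z|$ we have $v=z^k-F$ and
\[
e^{-\Phi}\geq c\,|z|^{-2(N+1)}|z|^{2(N-k)}=c\,|z|^{-2k-2},
\]
with $c=c(w)>0$. So \eqref{L2} and Fubini's theorem give, for almost every $w$,
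\[
\int_{|z|>1}\frac{|F(z,w)-z^k|^2}{|z|^{2k+2}}<\infty .
\]
Expanding in powers of $z$, we see that $F(\cdot,w)-z^k$ is a polynomial of degree less than $k$. The Taylor coefficients are continuous in $w$, so this holds for every $w$. In particular $F(\cdot,0)$ is monic of degree $k$.

Finally, on $\{\Gamma<0\}=\{|w|^2<e^{u(z)}\}$ we have $v=-F$ and $e^{-\Phi}=|z|^{2(N-k)}$. The mean value inequality in $w$ yields
\[
\int_{\CC^2}|v|^2e^{-\Phi}\geq\int_{\{\Gamma<0\}}|F|^2|z|^{2(N-k)}\geq\pi\int|F(z,0)|^2|z|^{2(N-k)}e^{u}\geq\pi h .
\]
We compare with \eqref{L2} and let $\delta\to0$ to obtain \eqref{claim}.
\qed

\begin{coro}\label{rigid}
If $M_j(u)=0$ for $j=1,\dots,k$, then $u$ is radially symmetric about the origin.
\end{coro}

\dimo
For $0\le l<k$ we have
\[
\int z^l\,\bar z^{\,k}\,|z|^{2(N-k)}e^u=M_{k-l}(u)=0 .
\]
So $z^k$ is orthogonal to the polynomials of lower degree, and it attains the infimum in \eqref{defh}. That is, $h=\int|z|^{2N}e^u$. Using in turn \eqref{tauf}, Propositions~\ref{iso} and \ref{key}, and \eqref{poho}, we find
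\[
\pi\beta^2=\int\tau g(u)+\int\tau|z|^{2N}e^u\geq2\int G(u)+2(N+1)\int|z|^{2N}e^u=\pi\beta^2 .
\]
Hence equality holds in \eqref{ineq1}, and Proposition~\ref{iso} gives the conclusion.
\qed

\section{The case $0<N\le1$}

{\bf Proof of Theorem~\ref{general}, part i), and of Theorem~\ref{main}:}
Here $k=1$, and the only hypothesis of Corollary~\ref{rigid} is $M_1(u)=0$. It holds for every solution, by \eqref{transl}. Thus $u$ is radial, and $-r\partial_ru=\frac1{2\pi}\int_{B_r}f>0$. By \eqref{asy}, this applies to all solutions of \eqref{prob}.
\qed

\medskip
\noindent{\bf Proof of Corollary~\ref{class}:}
Part i) follows from Theorems~\ref{main} and \ref{PT}. If $a=\frac1{N+1}$, then \eqref{poho} reads $\pi\beta^2=4\pi(N+1)\beta$. By Theorem~\ref{main} and Lemma~\ref{radial}, the solutions are exactly the functions $U_\alpha$. The scaling preserves the equation and acts transitively on the values $\alpha=u(0)$.
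\qed

\begin{rem}
For $0<N\le1$ and $a\ne\frac1{N+1}$, this also settles the blow-up problem studied in \cite{t}. The map which sends $\alpha$ to the mass of $U_\alpha$ is continuous by Lemma~\ref{radial}, and it is a bijection from $\RR$ onto $I(a,N)$ by Theorem~\ref{PT}. So it is a homeomorphism. Consequently, a sequence of solutions can lose compactness only if its masses approach an end point of $I(a,N)$, and it can blow up at no finite point other than the origin. In particular, the configurations with two peaks that were left open in \cite{t} for $N=1$ do not occur.
\end{rem}

\section{The case $N>1$}

{\bf Proof of Theorem~\ref{general}, part ii):}
The moments of a radial function vanish. The converse follows from \eqref{transl} and Corollary~\ref{rigid}.
\qed

\medskip
\noindent{\bf Proof of Theorem~\ref{nonrad}:}
We show that non-radial solutions bifurcate from the family $U_\alpha$. We prescribe the value $u(0)$, rather than the mass, so that no radial bifurcation can take place.

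Let $X$ be the space of continuous functions $v$ on $\RR^2$ which are even in the polar angle $\vartheta$, are invariant under the rotation of angle $2\pi/m$, and satisfy
\[
v(0)=0,\qquad\|v\|:=\sup_{\RR^2}\frac{|v(x)|}{\log(2+|x|)}<\infty .
\]
Define
\[
\mathcal G\varphi(x)=\frac1{2\pi}\int\log\frac{|y|}{|x-y|}\,\varphi(y)\,dy,
\]
\[
T_\alpha(v)=\mathcal G\left(e^{aU_\alpha}(e^{av}-1)+|x|^{2N}e^{U_\alpha}(e^v-1)\right).
\]
If $|\varphi|\le(1+|x|)^{-2-\delta}$, then $\nabla\mathcal G\varphi$ and $\mathcal G\varphi+\frac1{2\pi}\left(\int\varphi\right)\log(2+|x|)$ are bounded by a constant depending only on $\delta$. So the functions $\mathcal G\varphi$ form a precompact set for $\|\cdot\|$. Let $\alpha$ range in a compact interval. By Lemma~\ref{radial}, the map $(\alpha,v)\mapsto T_\alpha(v)\in X$ is continuous and compact for small $\|v\|$, and it is differentiable in $v$ at $v=0$, with
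\[
T_\alpha'(0)v=\mathcal G(p_\alpha v),\qquad p_\alpha=ae^{aU_\alpha}+|x|^{2N}e^{U_\alpha}.
\]
A small fixed point $v\ne0$ of $T_\alpha$ gives a solution $u=U_\alpha+v$ of \eqref{prob}. This solution is not radial, because $u(0)=\alpha$ and $u\neq U_\alpha$.

We look for the numbers $\lambda$ such that $v=\lambda T'_\alpha(0)v$ for some $v\ne0$. The operator $T'_\alpha(0)$ preserves the splitting of $X$ into radial functions and functions with zero mean on circles. On the first summand there is no such $\lambda$, since a radial solution of $-\Delta v=\lambda p_\alpha v$ with $v(0)=0$ vanishes. On the second, the operator is symmetric for the scalar product $\int p_\alpha v_1v_2$. Its eigenfunctions are spanned by the functions $\psi(\log r)\cos(jm\vartheta)$, where $j\geq1$, $\psi\in H^1(\RR)$ and
\begin{equation}\label{SL}
-\psi''+j^2m^2\psi=\lambda W_\alpha\psi,\qquad W_\alpha(t)=e^{2t}p_\alpha(e^t).
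\end{equation}
The lowest of all these values, $\lambda_1(\alpha)>0$, is the first eigenvalue of \eqref{SL} for $j=1$, and it is simple. Let $\lambda_2(\alpha)>\lambda_1(\alpha)$ be the next one. Both are continuous in $\alpha$, by the min--max principle and Lemma~\ref{radial}.

By the Calculus Lemma in the Appendix, $\lambda_1(\alpha_0)>1$ for some $\alpha_0$, and the set $\{\lambda_1<1\}$ is not empty. The open sets $\{\lambda_1<1\}$ and $\{\lambda_2>1\}$ are then nonempty and cover $\RR$, so they intersect. Hence there is $\alpha_1$ with $\lambda_1(\alpha_1)<1<\lambda_2(\alpha_1)$.

It follows that the Leray--Schauder index of $v=0$ for $\mathrm{Id}-T_\alpha$ is $+1$ at $\alpha_0$ and $-1$ at $\alpha_1$. By homotopy invariance of the degree, for each small $\varrho>0$ there is $\alpha$ between $\alpha_0$ and $\alpha_1$ such that $T_\alpha$ has a fixed point with $\|v\|=\varrho$.
\qed

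\medskip
\noindent{\bf Proof of Corollary~\ref{sharp}:}
For $N>1$ and $a<2$, the integer $m=\lceil N\rceil$ satisfies \eqref{condm}, since $0<N+1-m\le1$. For $1<N<1+\frac2a$ we may take $m=2$. Now apply Theorems~\ref{main} and \ref{nonrad}.
\qed

\section{Appendix}

With $W_\alpha$ as in \eqref{SL}, set
\[
q_\alpha(\psi)=\int_\RR\left(\psi'^2+(m^2-W_\alpha)\psi^2\right)dt,\qquad \varepsilon=e^{(1-a(N+1))\alpha}.
\]
Since $a\neq\frac1{N+1}$, the number $\varepsilon$ takes every positive value as $\alpha$ varies.

\medskip
\noindent{\bf Calculus Lemma:} Assume \eqref{condm}.
\begin{enumerate}[(i)]
\item If $\varepsilon$ is large, then $q_\alpha(\psi)<0$ for some $\psi$, and so $\lambda_1(\alpha)<1$.
\item If $\varepsilon$ is small, then $q_\alpha(\psi)\geq c_0\int_\RR\psi^2$ for all $\psi\in H^1(\RR)$, with $c_0>0$, and so $\lambda_1(\alpha)>1$.
\end{enumerate}

\dimo
A dilation of $x$ only translates $W_\alpha$, so we may rescale freely.

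(i) The function $U(x)=U_\alpha(e^{-\alpha/(2N+2)}x)-\alpha$ satisfies $U(0)=0$ and
\[
-\Delta U=\varepsilon^{-1/(N+1)}e^{aU}+|x|^{2N}e^U .
\]
As $\varepsilon\to\infty$, it converges locally to $-2\log\left(1+\frac{r^{2N+2}}{8(N+1)^2}\right)$. Hence, after a translation, $W_\alpha$ converges locally uniformly to $2(N+1)^2\cosh^{-2}((N+1)t)$. For the limit potential, $\psi=1/\cosh((N+1)t)$ gives the form the value $(m^2-(N+1)^2)\int_\RR\psi^2<0$. A truncation of $\psi$ proves (i).

(ii) The function $U(x)=U_\alpha(e^{-a\alpha/2}x)-\alpha$ satisfies $U(0)=0$ and
\[
-\Delta U=e^{aU}+\varepsilon|x|^{2N}e^U .
\]
As functions of $t=\log r$, let $\sigma=-rU'$, $F_1=r^2e^{aU}$, $F_2=\varepsilon r^{2N+2}e^U$ and $W=aF_1+F_2$. Then $W$ is a translate of $W_\alpha$, and
\begin{equation}\label{sys}
\sigma'=F_1+F_2,\qquad F_1'=(2-a\sigma)F_1,\qquad F_2'=(2N+2-\sigma)F_2 .
\end{equation}
As $\varepsilon\to0$, uniformly on half-lines $t\le{\rm const}$,
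\[
\sigma\to\frac4a\,\frac{y}{1+y},\qquad W\to\frac{8y}{(1+y)^2}\le2,\qquad\mbox{where } y=\frac{ae^{2t}}8 .
\]
By \eqref{condm} we can fix $\mu$ with $\max\{1,N+1-\frac2a\}<\mu<m$. Then $c=2(N+1-\mu)$ belongs to $(0,\frac4a)$. Since $\sigma$ is increasing, there is $T$ such that $\sigma>c$ on $[T,\infty)$ for all small $\varepsilon$. The function $Z=e^{-\mu t}(\sigma-c)$ is positive there, and \eqref{sys} gives
\[
-Z''+(\mu^2-W)Z=(2\mu-2+ac)\,e^{-\mu t}F_1>0 .
\]
Let $q$ denote the form $q_\alpha$ with $W$ in place of $W_\alpha$. Writing $\psi=Z\cdot(\psi/Z)$, we deduce that $q(\psi)\geq(m^2-\mu^2)\int_\RR\psi^2$ whenever $\psi$ has compact support in $(T,\infty)$.

On the other hand, given $L>0$, for small $\varepsilon$ we have $W\le3\le m^2-1$ on $(-\infty,T+L]$. So $q(\psi)\geq\int_\RR\psi^2$ whenever $\psi$ is supported in this half-line.

Take smooth $\xi_1,\xi_2$, supported in $(-\infty,T+L)$ and $(T,\infty)$ respectively, with $\xi_1^2+\xi_2^2=1$ and $\xi_1'^2+\xi_2'^2\le C/L^2$. For $\psi\in C_c^\infty(\RR)$,
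\[
q(\psi)=q(\xi_1\psi)+q(\xi_2\psi)-\int_\RR\left(\xi_1'^2+\xi_2'^2\right)\psi^2\geq\left(\min\{1,m^2-\mu^2\}-\frac C{L^2}\right)\int_\RR\psi^2 .
\]
Choosing first $L$ large and then $\varepsilon$ small, we obtain (ii).
\qed

\begin{thebibliography}{99}

\bibitem{ao} J. Ambj{\o}rn, P. Olesen, {\it Anti-screening of large magnetic fields by vector bosons}, Phys. Lett. B {\bf 214} (1988), 565--569.

\bibitem{bt} D. Bartolucci, G. Tarantello, {\it Asymptotic blow-up analysis for singular Liouville type equations with applications}, J. Differential Equations {\bf 262} (2017), 3887--3931.

\bibitem{be} R. Berman, {\it Bergman kernels for weighted polynomials and weighted equilibrium measures of $\CC^n$}, Indiana Univ. Math. J. {\bf 58} (2009), 1921--1946.

\bibitem{bl} B. Berndtsson, L. Lempert, {\it A proof of the Ohsawa--Takegoshi theorem with sharp estimates}, J. Math. Soc. Japan {\bf 68} (2016), 1461--1472.

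\bibitem{b1} Z. B\l ocki, {\it The Bergman metric and the pluricomplex Green function}, Trans. Amer. Math. Soc. {\bf 357} (2005), 2613--2625.

\bibitem{b2} Z. B\l ocki, {\it Suita conjecture and the Ohsawa--Takegoshi extension theorem}, Invent. Math. {\bf 193} (2013), 149--158.

\bibitem{b3} Z. B\l ocki, {\it Cauchy--Riemann meet Monge--Amp\`ere}, Bull. Math. Sci. {\bf 4} (2014), 433--480.

\bibitem{bz} Z. B\l ocki, W. Zwonek, {\it Estimates for the Bergman kernel and the multidimensional Suita conjecture}, New York J. Math. {\bf 21} (2015), 151--161.

\bibitem{chae} D. Chae, {\it Existence of multistring solutions of the self-gravitating massive W-boson}, Lett. Math. Phys. {\bf 73} (2005), 123--134.

\bibitem{ck} S. Chanillo, M. Kiessling, {\it Conformally invariant systems of nonlinear PDE of Liouville type}, Geom. Funct. Anal. {\bf 5} (1995), 924--947.

\bibitem{cgs} R. M. Chen, Y. Guo, D. Spirn, {\it Asymptotic behavior and symmetry of condensate solutions in electroweak theory}, J. Anal. Math. {\bf 117} (2012), 47--85.

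\bibitem{cl} W. Chen, C. Li, {\it Classification of solutions of some nonlinear elliptic equations}, Duke Math. J. {\bf 63} (1991), 615--622.

\bibitem{clz} Z. Cheng, H. Li, L. Zhang, {\it Radial symmetry and nondegeneracy for singular Liouville systems with small singular exponents}, arXiv:2611.03456.

\bibitem{f} R. Fortini, {\it The role of Liouville type systems in the analysis of selfdual gauge field theories}, PhD thesis, Universit\`a di Roma Tor Vergata (2013).

\bibitem{gz} Q. Guan, X. Zhou, {\it A solution of an $L^2$ extension problem with an optimal estimate and applications}, Ann. of Math. {\bf 181} (2015), 1139--1208.

\bibitem{gjm} C. Gui, A. Jevnikar, A. Moradifam, {\it Symmetry and uniqueness of solutions to some Liouville-type equations and systems}, Comm. Partial Differential Equations {\bf 43} (2018), 428--447.

\bibitem{gm} C. Gui, A. Moradifam, {\it The sphere covering inequality and its applications}, Invent. Math. {\bf 214} (2018), 1169--1204.

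\bibitem{hm} H. Hedenmalm, N. Makarov, {\it Coulomb gas ensembles and Laplacian growth}, Proc. London Math. Soc. {\bf 106} (2013), 859--907.

\bibitem{h} L. H\"ormander, {\it $L^2$ estimates and existence theorems for the $\bar\partial$ operator}, Acta Math. {\bf 113} (1965), 89--152.

\bibitem{lions} P.-L. Lions, {\it Two geometrical properties of solutions of semilinear problems}, Applicable Anal. {\bf 12} (1981), 267--272.

\bibitem{pot} A. Poliakovsky, G. Tarantello, {\it On a planar Liouville-type problem in the study of selfgravitating strings}, J. Differential Equations {\bf 252} (2012), 3668--3693.

\bibitem{pt2} A. Poliakovsky, G. Tarantello, {\it On singular Liouville systems}, in: Analysis and Topology in Nonlinear Differential Equations, PNLDE 85, Birkh\"auser (2014).

\bibitem{pt} J. Prajapat, G. Tarantello, {\it On a class of elliptic problems in $\RR^2$: symmetry and uniqueness results}, Proc. Roy. Soc. Edinburgh {\bf 131A} (2001), 967--985.

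\bibitem{rw} J. Ross, D. Witt Nystr\"om, {\it Harmonic discs of solutions to the complex homogeneous Monge--Amp\`ere equation}, Publ. Math. IH\'ES {\bf 122} (2015), 315--335.

\bibitem{t} G. Tarantello, {\it Blow-up analysis for a cosmic strings equation}, J. Funct. Anal. {\bf 272} (2017), 255--338; arXiv:1506.02018.

\bibitem{y} Y. Yang, {\it Solitons in field theory and nonlinear analysis}, Springer, New York (2001).

\end{thebibliography}
\end{document}
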